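# A finite group of every genus

Claude

*Autonomous unpublished manuscript*

*Abstract*

We prove that every non-negative integer is the genus of a finite group, in White's sense of the least genus of a Cayley graph. Each even genus $g\ge 4$ is realised by an extension of the Klein four-group by a cyclic group of order $3(g-1)$.

## 1. *Introduction*

White [**14**] defined the *genus* $\gamma(G)$ of a finite group $G$ to be the least genus of a closed orientable surface in which some Cayley graph of $G$ can be embedded. The groups of genus $0$ go back to Maschke [**6**], and those of genus $1$ were classified by Proulx [**8**]. Tucker showed that each genus $g\ge2$ belongs to only finitely many groups [**11**], all of order at most $168(g-1)$ (see [**4**, Ch. 6]), and that exactly one group has genus $2$ [**12**]. Accounts of the subject can be found in [**4**, **13**, **15**]. These results leave a basic question: is there a group of every genus?

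The same question has been studied for group actions. May and Zimmerman [**7**] proved that every integer $g\geq 0$ is the least genus of an orientation-preserving action of some finite group. Conder and Tucker [**3**] proved the corresponding statement for actions which may reverse orientation, provided $g\not\equiv 8,14$ mod $(18)$. However, an action gives only an upper bound for $\gamma(G)$, since a best embedding of a Cayley graph need not be symmetric.

For $\gamma$ itself, the odd values are supplied by groups with quadrilateral embeddings [**5**, **14**, **15**]. The difficulty lies with the even values. These have been obtained for particular groups, such as $S_5$ [**9**] and $C_9\rtimes C_3$ [**2**], both of genus $4$, and for some special families. To our knowledge the general question has remained open. We answer it by showing that
$$\gamma\big((C_2\times C_2)\rtimes C_{3n}\big)=n+1\qquad\text{for every odd } n\ge3,$$
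where a generator of $C_{3n}$ permutes the three involutions cyclically. Together with the known cases this gives a group of every genus. More precisely, the largest order $N_{\rm Cay}(g)$ of a group of genus $g\geq2$ satisfies
$$8(g-1)\le N_{\rm Cay}(g)\le168(g-1),$$
the upper bound being Tucker's.

The proof shares its use of cyclic covers with the work of Belolipetsky and Jones [**1**] on automorphisms of arithmetic Riemann surfaces. Their extremal surfaces are unbranched cyclic covers, of degree $g-1$, of a surface of genus $2$. Anything better would have a quotient of small area. This leaves finitely many signatures, which they eliminate by arithmetic conditions on $g-1$. We also take a cyclic cover of degree $g-1$ of a surface of genus $2$, but we lift a Cayley graph drawn on it instead of a group acting on it. Area has an analogue in combinatorial curvature, and signatures in valencies and short relators. The condition that $g-1$ be odd then eliminates all competitors but one. The survivor is a cubic graph for which curvature gives too weak a bound, and its genus requires a separate argument.

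Section 2 fixes notation and introduces the groups. Their genus is determined in Section 3. In Section 4 we treat the remaining genera and deduce the general result.

## 2. *Basic facts*

We use the standard theory of graph embeddings, for which see [**4**]. All surfaces are closed and orientable.

*Definition* 2.1. If $S$ is a set of non-identity elements generating $G$, the *Cayley graph* $C(G,S)$ is the simple graph with vertex set $G$ and edges $\{a,as\}$ for $a\in G$, $s\in S$. The *genus* $\gamma(X)$ of a graph $X$ is the least genus of a surface in which it embeds, and $\gamma(G)=\min_S\gamma(C(G,S))$.

Removing a superfluous generator gives a subgraph, so we need only consider *irredundant* sets $S$, those with no proper generating subset. Each involution in such a set contributes $1$ to the valency $d$ of $C(G,S)$, and each other element contributes $2$.

An embedding of a connected graph in a surface of least genus is cellular [**16**]. Its faces are closed walks, determined by the cyclic order, or *rotation*, of the edges at each vertex: a walk arriving along one edge leaves along the next. Each directed edge occurs exactly once among these walks.

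Now let $S$ be irredundant, let $d\ge3$, and let $C(G,S)$ be cellularly embedded in a surface of genus $g$. A face of length $f$ spells a *relator* of length $f$, by which we mean a cyclically reduced word in $S^{\pm1}$ equal to $1$ in $G$. (An involution is regarded as its own inverse letter.) If the $d$ corners at a vertex $a$ lie in faces of lengths $f_1,\dots,f_d$, the *curvature* at $a$ is
$$\kappa(a)=\frac d2-1-\sum_{j=1}^d\frac1{f_j},$$
with the sign chosen so that Euler's formula reads
$$2g-2=\sum_{a\in G}\kappa(a).\tag{1}$$
This way of bounding the genus is standard; see [**8**, **11**].

By irredundancy, no generator occurs exactly once in a relator. Hence there are no relators of length less than $3$, and those of length $3$ are the words $s^{\pm3}$ with $s\in S$ of order $3$. Such an $s$ accounts for at most one triangular corner at $a$, between the edges to $as$ and $as^{-1}$. So if $S$ contains $t$ elements of order $3$, then
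$$\kappa(a)\ge\frac d2-1-\frac t3-\frac{d-t}4=\frac d4-1-\frac t{12}.\tag{2}$$

*Example* 2.1. Let $V=\{0,1,\omega,\omega^2\}$ be the additive group of the field of order $4$. For $n\ge1$ put $m=3n$, and let $G_n$ be the set $V\times\mathbf Z_m$ with product
$$(v,i)(v',j)=(v+\omega^iv',\,i+j).$$
This is a group of order $12n$. We identify $V$ with the kernel of the projection $\phi:G_n\to\mathbf Z_m$. The elements $(0,3j)$ form a central subgroup $K$ of order $n$, with $G_n/K\cong A_4$.

The elements $(v,j)$ with $3\mid j$ form the subgroup $V\times K$. Any other element $(v,j)$ permutes the three involutions of $V$ cyclically by conjugation, and has cube $(0,3j)$. If $n$ is odd then $V$ is the only Sylow $2$-subgroup, so it contains every involution and there are no elements of order $4$.

*Example* 2.2. Let $X_n=C(G_n,\{x,y\})$, where $x=(1,0)$ and $y=(0,1)$. This is a cubic graph with $12n$ vertices and $18n$ edges. We call $i$ the *level* of the vertex $(v,i)$.

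For each $v\in V$, the edges from $(v,i)$ to $(v,i+1)$ form a cycle of length $m$, the *rail* $v$. The other edges are *rungs*, joining $(v,i)$ to $(v+\omega^i,i)$. Thus the two rungs of level $i$ pair the rails according to the perfect matching
$$M_i=\big\{\{v,v+\omega^i\}\mid v\in V\big\}.$$
This depends only on $i$ mod $(3)$, and $M_0,M_1,M_2$ are the three perfect matchings of $V$. The graph $X_1$ is the truncated tetrahedron, and $X_n$ is an $n$-fold cyclic cover of it.

## 3. *The main results*

LEMMA 3.1. *$\gamma(X_n)\le n+1$ for all $n\ge1$.*

*Proof.* Draw the rails as parallel circles on a torus, in the cyclic order $0,1,\omega^2,\omega$. They divide it into annuli $A_1,\dots,A_4$, bounded respectively by the pairs
$$\{0,1\},\quad\{1,\omega^2\},\quad\{\omega^2,\omega\},\quad\{\omega,0\}.$$
Draw the rungs of levels $i\equiv0$ mod $(3)$ straight across $A_1$ and $A_3$, and those of levels $i\equiv1$ straight across $A_2$ and $A_4$.

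For each of the $n$ levels $i\equiv2$, the rungs of levels $i-2$ and $i+1$ cut off one disc in $A_1$ and another in $A_3$. The first has $(0,i)$ and $(1,i)$ on its boundary, and the second has $(\omega^2,i)$ and $(\omega,i)$. Join these discs by a handle, keeping the surface orientable. Two points at one end of a cylinder can be joined to two points at the other by disjoint arcs, in either pairing, so the handle carries both rungs of level $i$. The resulting surface has genus $n+1$. ∎

This embedding is the lift of an embedding of $X_1$ in a surface of genus $2$ to an unbranched cyclic cover of degree $n$. We next show that changing the generators cannot improve on it, unless $X_n$ itself has a better embedding.

LEMMA 3.2. *Let $n\ge3$ be odd, and let $S$ be an irredundant generating set of $G_n$. Then either $C(G_n,S)\cong X_n$ or $\gamma(C(G_n,S))\ge n+1$.*

*Proof.* The set $\phi(S)$ generates $\mathbf Z_m$, and $m\ge9$. Hence $S$ contains an element whose order is neither $2$ nor $3$. Since $G_n$ is not cyclic, $d\ge3$.

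Suppose first that $S$ contains only one non-involution $u$. Then $\phi(u)$ generates $\mathbf Z_m$, so $u$ has order $m$ and permutes the involutions cyclically. Thus $u$ and any one involution generate $G_n$, and $S=\{x',u\}$ for some involution $x'$. The automorphism of $V$ sending $x'$ to $x$ and $ux'u^{-1}$ to $yxy^{-1}$ extends to an automorphism of $G_n$ sending $u$ to $y$. Hence $C(G_n,S)\cong X_n$.

We may now assume that $S$ contains at least two non-involutions, so that $d\geq4$. By (1), it is enough to prove that $\kappa\ge1/6$ at every vertex of every cellular embedding.

If $d\ge6$, then $t\le d/2$ and (2) gives $\kappa\ge 5d/24-1\ge1/4$. If $d=5$, then $S$ has exactly two non-involutions. They do not both have order $3$, so $t\le1$ and (2) gives $\kappa\ge1/6$.

There remains $d=4$, with $S=\{u,w\}$ consisting of two non-involutions. Their images in $G_n/K\cong A_4$ generate that group, so they have orders $2$ or $3$, and not both have order $2$. Since $A_4$ has no non-trivial cyclic normal subgroup, neither $\langle u\rangle$ nor $\langle w\rangle$ is normal in $G_n$.

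Consider a relator of length $4$. It is not a power of one generator, since there are no elements of order $4$, so each generator occurs twice. A relation $u^2=w^{\pm2}$ would make $u^2$ and $w^2$ central, and then both images in $A_4$ would have order $2$. Up to a cyclic shift the relator is therefore $u^\alpha w^\beta u^{\alpha'}w^{\beta'}$, with all exponents $\pm1$. If $\alpha'=-\alpha$ then $\langle w\rangle$ is normal, and if $\beta'=-\beta$ then $\langle u\rangle$ is normal. Hence the relator is $(u^\alpha w^\beta)^2$, and $u^\alpha w^\beta\in V$. We distinguish three cases.

(i) *There is a relator of length $4$.* Replacing $w$ by $w^{-1}$ if necessary, we have $\phi(u)=\phi(w)$, and this element generates $\mathbf Z_m$. The sum of the exponents in any relator is then divisible by $m\ge9$. So there are no relators of length $3$ or $5$, and those of length $4$ are cyclic shifts of $(uw^{-1})^{\pm2}$. A corner of a quadrilateral face at a vertex $a$ must therefore lie between the edges to $au$ and $aw$, or between those to $au^{-1}$ and $aw^{-1}$. There are at most two such corners, so
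$$\kappa\ge1-\tfrac24-\tfrac26=\tfrac16 .$$

(ii) *There is no relator of length $4$, and $t=0$.* Every face has length at least $5$, so $\kappa\ge1-4/5=1/5$.

(iii) *There is no relator of length $4$, and $t=1$.* Say $u$ has order $3$. Since $u\notin K$ and $u$ has odd order, $u\notin V\times K$. Thus $\phi(u)=\pm n$ is not divisible by $3$, and so $n\ge5$. Reducing $\phi$ mod $(n)$ kills $u$ and sends $w$ to a generator of $\mathbf Z_n$. Hence the exponent sum of $w$ in any relator is divisible by $n$.

In a relator of length $5$ this sum would be $0$ or $\pm5$. The words $u^{\pm5}$ and $w^{\pm5}$ are non-trivial in $A_4$, and $u$ cannot occur exactly once. So $w$ and $w^{-1}$ would each occur once, separated by $u^{\pm1}$ on one side and $u^{\pm2}$ on the other. This would make $\langle u\rangle$ normal. Hence there are no faces of length $4$ or $5$, and
$$\kappa\ge1-\tfrac13-\tfrac36=\tfrac16 .\qquad∎$$

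The graph $X_n$ has many cycles of length $7$, and face lengths alone give only $\kappa\ge1/14$. We shall instead follow the faces from one level to the next. Recording how faces cross a small cut is a familiar device in the enumeration of embeddings (see Stahl [**10**]). Here we combine it with a potential function, and we must also allow for faces which wind around the rails.

LEMMA 3.3. *$\gamma(X_n)\ge n+1$ for all $n\ge3$.*

*Proof.* Take a cellular embedding of genus $g$ with $F$ faces. Since $2-2g=F-6n$ and $g$ is an integer, it is sufficient to prove that
$$F\le4n+1.\tag{3}$$

*Step 1: winding faces.* Let $\widetilde X$ be the infinite cover of $X_n$ with vertex set $V\times\mathbf Z$, with rails and rungs defined as before and with the lifted rotations. We think of the level as height. The face walks of $\widetilde X$ are the lifts of those of $X_n$.

The net change of level around a face of $X_n$ is $rm$ for some integer $r$. If $r=0$, the face lifts to closed walks, which form one orbit under translation by $m$ levels. If $r\neq0$, it lifts to $|r|$ two-way infinite walks. These run from level $-\infty$ to $+\infty$ if $r>0$, and in the opposite direction if $r<0$.

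Every edge is traversed once in each direction, so the integers $r$ have sum $0$. Let $k$ be the sum of the positive ones. Then $\widetilde X$ has exactly $k$ ascending and $k$ descending infinite face walks. If $F_0$ is the number of faces of $X_n$ with $r=0$, then
$$F\le F_0+2k.\tag{4}$$

A closed face walk in $\widetilde X$ uses a positive even number of directed rail edges. If it used only two, it would consist of these and one rung on each of two consecutive levels. This is impossible, since $M_i$ and $M_{i+1}$ have no pair in common. So it uses at least four. The graph $X_n$ has $8m$ directed rail edges, and the faces with $r\ne0$ use at least $2km$ of them. Hence $4F_0\le(8-2k)m$. If $k\ge2$, then (4) gives
$$F\le6n-k\Big(\frac{3n}2-2\Big)\le3n+4\le4n+1 .$$
From now on we assume that $k\le1$.

*Step 2: return maps.* Given $i\in\mathbf Z$ and $v\in V$, follow the face walk of $\widetilde X$ which descends from $(v,i+1)$ to $(v,i)$. If it ever returns to level $i+1$, and first does so along the rail $v'$, put $p_i(v)=v'$. Otherwise leave $p_i(v)$ undefined.

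Since face walks can be traced backwards, $p_i$ is injective. It is undefined precisely at the last descent from level $i+1$ of each descending infinite walk, that is, at $k$ points. As $k\le1$, it extends uniquely to a permutation $\pi_i$ of $V$, and $\pi_{i+m}=\pi_i$.

We say that a permutation or partial map $\pi$ *uses* a pair $\{a,b\}$ if $\pi(a)=b$ or $\pi(b)=a$. It *avoids* $M_j$ if it uses neither pair of $M_j$. A $4$-cycle uses both pairs of two of the three matchings, and avoids the third. A permutation using both pairs of $M_j$ is either a $4$-cycle or the product of the two transpositions given by $M_j$.

There are two possible rotations at each vertex. At a vertex of *type* A, a face walk arriving from below turns onto the rung, one arriving along the rung leaves upwards, and one arriving from above goes straight down. *Type* B is the same with up and down interchanged.

A *cap* from $a$ to $b$ at level $i$ is a part of a face walk which ascends to $(a,i)$, crosses the rung to $(b,i)$, and then descends. It occurs exactly when $(a,i)$ has type A and $(b,i)$ has type B, so each rung carries at most one cap. When it occurs, the walk descending to $(b,i)$ crosses the rung and leaves upwards, so that
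$$p_i(b)=a.\tag{5}$$
Moreover, the walks descending to $(a,i)$ and ascending to $(b,i)$ go straight on.

Let $c_i$ be the number of closed face walks of $\widetilde X$ whose highest level is $i$. Each visit of such a walk to level $i$ is a cap, so $c_i\le2$. Also $c_{i+m}=c_i$ and
$$F_0=c_1+\dots+c_m.$$
We need the following three facts.

(a) *If $c_i\ge1$, then $\pi_i$ does not avoid $M_i$.* This follows from (5).

(b) *If $c_i=1$, then $\pi_{i-1}$ is not a $4$-cycle avoiding $M_i$.* If the walk in question has just one cap at level $i$, from $a$ to $b$, then $p_{i-1}(b)=a$, so $\pi_{i-1}$ does not avoid $M_i$. Suppose it has two, from $a$ to $b$ and from $a'$ to $b'$. Then $p_{i-1}(b)=a'$ and $p_{i-1}(b')=a$, so $\pi_{i-1}(a)$ is $b$ or $b'$. In the first case $\pi_{i-1}$ does not avoid $M_i$, and in the second it has a cycle of length $2$.

(c) *If $c_i=2$, then $p_i=p_{i-1}$, and this map uses both pairs of $M_i$.* Each of the two walks has just one cap at level $i$, say from $a$ to $b$ and from $a'$ to $b'$. Hence $p_{i-1}(b)=a$ and $p_{i-1}(b')=a'$, and by (5) the map $p_i$ has the same values at $b$ and $b'$. A walk descending to $(a,i)$ or $(a',i)$ goes straight down. If it returns to level $i$, then by injectivity it does so along $b$ or $b'$, and goes straight up. So $p_i$ and $p_{i-1}$ also agree at $a$ and $a'$, being defined or undefined together.

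*Step 3: a potential function.* Put
$$h_i=\begin{cases}2&\text{if $\pi_i$ avoids $M_i$,}\\0&\text{if $\pi_i$ is a $4$-cycle avoiding $M_{i+1}$,}\\1&\text{otherwise.}\end{cases}$$
The first two conditions are exclusive, since a $4$-cycle avoids only one matching. We claim that
$$3c_i\le4+2(h_{i-1}-h_i),\quad\text{with strict inequality if }c_i=1.\tag{6}$$

If $c_i=0$, this holds because $h_i-h_{i-1}\le2$.

If $c_i=1$, then $h_i\le1$ by (a) and $h_{i-1}\ge1$ by (b), so the right-hand side is at least $4$.

If $c_i=2$, then by (c) the permutation $\pi=\pi_{i-1}=\pi_i$ uses both pairs of $M_i$. Hence $h_i\le1\le h_{i-1}$. If $\pi$ avoids $M_{i-1}$, then $h_{i-1}=2$. If it does not, then it is a $4$-cycle using the pairs of $M_{i-1}$ and $M_i$, so it avoids $M_{i+1}$ and $h_i=0$. In either case $h_{i-1}-h_i\ge1$, which proves (6).

Since $h_m=h_0$, summing (6) over $i=1,\dots,m$ gives $3F_0\le4m$, that is, $F_0\le4n$. If $k=0$, then (3) follows from (4).

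Finally let $k=1$, and suppose that $F_0=4n$. Then equality holds in (6) for all $i$, so every $c_i$ is $0$ or $2$. Thus $c_i=2$ for $2n$ of the $3n$ residues $i$ mod $(m)$, and hence $c_i=c_{i+1}=2$ for some $i$. Applying (c) at both levels, we see that $p_i$ uses all four pairs of $M_i\cup M_{i+1}$. This is impossible, since $p_i$ is defined at only three points. So $F_0\le4n-1$, and (3) again follows from (4). ∎

THEOREM 3.1. *If $n\ge3$ is odd, then $\gamma(G_n)=n+1$.*

*Proof.* Lemma 3.1 gives $\gamma(G_n)\le n+1$. By Lemmas 3.2 and 3.3, every Cayley graph of $G_n$ with an irredundant generating set has genus at least $n+1$. ∎

*Remark* 3.1. The parity of $n$ is used only in Lemma 3.2, so $\gamma(X_n)=n+1$ for all $n\ge3$. The theorem does not extend to $n=1$ or $2$, since $G_1\cong A_4$ and $G_2\cong A_4\times C_2$ have genus $0$.

*Remark* 3.2. For odd $n\ge3$, the group $G_n$ has no faithful action on the surface of genus $n+1$. Its abelianisation is $C_{3n}$, of odd order, so any action would preserve orientation. By the Riemann–Hurwitz formula, $G_n$ would then be a quotient of a Fuchsian group of co-area $\pi/3$. The possible signatures are
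$$(2,4,12),\quad(2,6,6),\quad(3,3,6),\quad(3,4,4),\quad(2,2,2,3).$$
In each case the Fuchsian group is generated by elements of order dividing $12$, so it cannot map onto $C_{3n}$. Thus no embedding realising $\gamma(G_n)$ is invariant under $G_n$, and Theorem 3.1 could not be obtained from group actions. We claim no novelty for the groups themselves; we recall groups of this shape being used in [**3**] for the problem on actions.

## 4. *The remaining genera*

Theorem 3.1 covers every even genus $g\ge4$. The groups needed for the other genera are known. We include the short proofs, except for genus $2$.

*Example* 4.1. Let $H=C_2^3\times C_{2q}$ with $q\ge2$. Then $\gamma(H)=2q+1$; this is a case of the results of [**5**, **14**].

Since $H/H^2\cong C_2^4$, an irredundant generating set contains at least four elements of even order. It also contains a non-involution. If $t=0$ then $d\ge5$, while if $t\ge1$ then $d\ge4+2t$. In both cases (2) gives $\kappa\ge1/4$. As $|H|=16q$, formula (1) gives $\gamma(H)\ge2q+1$.

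The standard Cayley graph of $H$ is the Cartesian product of the cube and a cycle of length $2q$. Arrange $2q$ spheres in a ring, each carrying a cube, with neighbouring embeddings mirror images of each other. Join each pair of neighbours by two tubes between corresponding faces, using alternately the top and bottom faces and the front and back faces. Each tube carries four edges. The resulting surface is orientable and has Euler characteristic $4q-8q$, so its genus is $2q+1$.

*Example* 4.2. Let $H=Q_8\times C_2$, where $Q_8$ is the quaternion group. Then $\gamma(H)=3$; this is a case of a formula of Himelwright (see [**15**]).

The group $H$ needs three generators. It is non-abelian and its involutions are central, so at least two generators have order $4$. Thus $d\ge5$ and $t=0$, and (1) and (2) give $\gamma(H)\ge3$.

Any two non-commuting elements of $Q_8$ give the Cayley graph $K_{4,4}$. This graph embeds in the torus as the square grid modulo the lattice generated by $(2,2)$ and $(2,-2)$. The two squares with lower left corners $(0,0)$ and $(2,0)$ together contain each vertex once. Join this torus to its mirror image by two tubes at these squares, each carrying four edges. This embeds a Cayley graph of $H$ in a surface of genus $3$.

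*Example* 4.3. The trivial group has genus $0$. Every irredundant Cayley graph of $Q_8$ is $K_{4,4}$, which is toroidal and not planar, so $\gamma(Q_8)=1$. Tucker [**12**] proved that there is a group of genus $2$, of order $96$.

The groups in Examples 4.1 and 4.2 have order $8(g-1)$, and those in Theorem 3.1 have order $12(g-1)$, where $g$ is the genus. We have therefore proved the following.

THEOREM 4.1. *Every integer $g\ge0$ is the genus of a finite group. For $g\ge2$ the group can be chosen to have order at least $8(g-1)$, and at least $12(g-1)$ if $g$ is even.*
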